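\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Cruz--Tolsa theorem]{A short proof of the smoothness
of the Beurling transform in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the outward unit normal of a planar Lipschitz domain $\Omega$, and let
$1<p<\infty$ and $0<\alpha\leq1$ satisfy $\alpha p>1$. Cruz and Tolsa proved that the
$\dot W^{\alpha,p}(\Omega)$ seminorm of the Beurling transform of $\chi_\Omega$ is
controlled by the $\dot B^{\alpha-1/p}_{p,p}(\partial\Omega)$ seminorm of $N$. We give a
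short proof, based on the divergence theorem and the inequalities of H\"older and
Minkowski. It also shows that the constant depends only on $p$ and $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the results of Cruz and Tolsa
\cite{CT} on the function
$$B\chi_\Omega(z)=-\frac1\pi\,\lim_{\ve\to0}\int_{\Omega\setminus B(z,\ve)}
\frac{dm(w)}{(z-w)^2},$$
the Beurling transform of the characteristic function of a domain $\Omega\subset\C$.

We work with the same domains as \cite{CT}. A bounded domain $\Omega$ is
\emph{$(\delta,R)$-Lipschitz}, or simply \emph{Lipschitz}, if in each disc $B(z,R)$ with
$z\in\partial\Omega$ it agrees, up to a rotation, with the region above the graph of a
function with Lipschitz constant at most $\delta$. A \emph{special Lipschitz domain} is the
whole region above the graph of a compactly supported Lipschitz function. For such a domain
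the integral above is made convergent by subtracting $(z_0-w)^{-2}$ from the kernel, with
$z_0\notin\overline\Omega$ fixed. We write $N$ for the outward unit normal. The seminorms in
the next two statements are recalled in Section \ref{secprelim}.

\begin{theorem}\label{teo1}
Let $1<p<\infty$, and let $\Omega$ be a Lipschitz or a special Lipschitz domain with
$N\in\dot B^{1-1/p}_{p,p}(\partial\Omega)$. Then $B\chi_\Omega$ is holomorphic in $\Omega$,
it belongs to $\dot W^{1,p}(\Omega)$, and
$$\|\partial B\chi_\Omega\|_{L^p(\Omega)}\leq
c(p)\,\|N\|_{\dot B^{1-1/p}_{p,p}(\partial\Omega)}.$$
\end{theorem}

\begin{theorem}\label{teo2}
Let $1<p<\infty$ and $0<\alpha<1$ satisfy $\alpha p>1$, and let $\Omega$ be a Lipschitz or a
special Lipschitz domain with $N\in\dot B^{\alpha-1/p}_{p,p}(\partial\Omega)$. Then
$$\|B\chi_\Omega\|_{\dot W^{\alpha,p}(\Omega)}+\|B\chi_\Omega\|_{\dot B^\alpha_{p,p}(\Omega)}
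\leq c(p,\alpha)\,\|N\|_{\dot B^{\alpha-1/p}_{p,p}(\partial\Omega)}.$$
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CT}, except that there the constants also depend on
the Lipschitz character of $\Omega$. To our knowledge, it had not been observed that this
dependence can be dropped.

Much of the interest of these estimates comes from the Beltrami equation. When $\alpha p>2$,
they verify the testing condition of Cruz, Mateu and Orobitg \cite{CMO} for the boundedness
of the Beurling transform in $W^{\alpha,p}(\Omega)$. Tolsa \cite{To} proved a converse for
domains with small Lipschitz constant, and Prats \cite{Pr} extended Theorem \ref{teo1} to
higher derivatives. For the H\"older scale, see \cite{MOV} and \cite{GG}.

The proof in \cite{CT} compares $\Omega$ with a half plane near each Whitney square, measures
the error by $\beta$ coefficients, and returns to $N$ through a theorem of Dorronsoro
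\cite{Do}. The two fractional seminorms then require separate summations over pairs of
Whitney squares. The argument of \cite{Pr} has the same design, with polynomial graphs in
place of lines.

Here we work with $N$ throughout. The divergence theorem writes $B\chi_\Omega$ as the Cauchy
transform of a measure on $\partial\Omega$ with density at most $|N-\nu|$, where $\nu$ is any
unit vector we like. This gives a single pointwise bound, Lemma \ref{lempoint}, which serves
for all three seminorms. We then let $\nu$ run over the values of $N$ near the point in
question, and Fubini's theorem produces the Besov seminorm of $N$. We need no Whitney
decomposition, no $\beta$ coefficients, no local charts, and no result on singular integrals
or function spaces.

Several ingredients have earlier sources. The closest is \cite[Section 3]{To}, where
$\partial B\chi_\Omega$ is written as a boundary integral and, for graphs, a vanishing Cauchy
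integral is subtracted from it. Lemma \ref{lemformula} is that identity, for differences and
for an arbitrary direction $\nu$. Tolsa applies it to the converse inequality. The identity
also links the problem to the theory of layer potentials and Cauchy integrals on Besov spaces
\cite{FMM,WZ1,WZ2}, and to the description of the smoothness of harmonic functions by weighted
norms of the gradient \cite{JK}. We use none of those results, but subtracting a local mean
and applying Fubini's theorem is a standard step in that subject, going back to the trace
theorem of Gagliardo \cite{Ga}. Lemma \ref{lembump} rests on the known principle that small
oscillation of the normal bounds the perimeter (compare \cite[Section 2.5]{HMT}), and the
splitting of the sum in Subsection \ref{subsecH} is the device of Hedberg \cite{He}.

Section \ref{secprelim} fixes the notation. Section \ref{secaux} contains two consequences of
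the divergence theorem, from which the pointwise bound is derived in Section \ref{secpoint}.
Both theorems are proved in Section \ref{secproof}, and Section \ref{secfinal} comments on the
range $\alpha p\leq1$.

\section{Preliminaries}\label{secprelim}

From now on $1<p<\infty$, $p'=p/(p-1)$ and $0<\alpha\leq1$. We write $X\lesssim Y$ when
$X\leq cY$ with $c$ depending only on $p$ and $\alpha$. Area measure is denoted by $m$, and
$B(z,t)$ is an open disc. A \emph{dyadic number} is a number $2^j$ with $j\in\Z$.
\emph{Sums over $r$ or $t$ always run over dyadic numbers.}

\subsection{The domain}
Let $\Omega$ be a Lipschitz or a special Lipschitz domain. We put
$$F=B\chi_\Omega,\qquad \Gamma=\partial\Omega,\qquad
\sigma=\text{arc length measure on }\Gamma,$$
and regard $N$ as a complex number of modulus one. If $\Omega$ is bounded, $\Gamma$ consists
of finitely many disjoint rectifiable Jordan curves, one of which, $\Gamma_0$, encloses
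$\Omega$. If $\Omega$ is special, we set $\Gamma_0=\Gamma$.

In complex notation, the divergence theorem says that
\begin{equation}\label{eqdiv}
\int f\,\overline N\,d\sigma=2\int_\Omega\partial f\,dm,\qquad
\int f\,N\,d\sigma=2\int_\Omega\bar\partial f\,dm
\end{equation}
for every such domain and every compactly supported Lipschitz function $f$.

\subsection{Sobolev and Besov seminorms}
For $0<\alpha<1$, $s\in\{2,p\}$ and $x\in\Omega$, let
$$D^\alpha_sf(x)=\left(\int_\Omega\frac{|f(x)-f(y)|^s}{|x-y|^{2+\alpha s}}\,dm(y)
\right)^{1/s}.$$
The seminorms of \cite{CT} are
$$\|f\|_{\dot W^{\alpha,p}(\Omega)}=\|D^\alpha_2f\|_{L^p(\Omega)},\qquad
\|f\|_{\dot B^\alpha_{p,p}(\Omega)}=\|D^\alpha_pf\|_{L^p(\Omega)},$$
and, for $0<\alpha\leq1$ with $\alpha p>1$,
$\|N\|_{\dot B^{\alpha-1/p}_{p,p}(\partial\Omega)}=[N]$, where
$$[N]^p=\iint\frac{|N(w)-N(\zeta)|^p}{|w-\zeta|^{\alpha p}}\,d\sigma(w)\,d\sigma(\zeta).$$
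We will see in Lemma \ref{lemformula} that $F$ is holomorphic in $\Omega$. Set
$$DF=|F'|\quad\text{if }\alpha=1,\qquad\qquad
DF=D_2^\alpha F+D_p^\alpha F\quad\text{if }\alpha<1.$$
Both theorems then reduce to the inequality
\begin{equation}\label{eqgoal}
\|DF\|_{L^p(\Omega)}\lesssim[N].
\end{equation}

\section{Auxiliary lemmas}\label{secaux}

Fix $\nu\in\C$ with $|\nu|=1$. For $z\in\C$ and $t>0$ define
$$b(z,t)=b_\nu(z,t)=\left(\frac1t\int_{B(z,t)}|N-\nu|^p\,d\sigma\right)^{1/p},$$
and consider the complex measure
$$d\mu=\frac1{2\pi}\,\bigl(\overline N-\bar\nu^2N\bigr)\,d\sigma.$$
Since $|\overline N-\bar\nu^2N|=|N^2-\nu^2|\leq2|N-\nu|$, we have
\begin{equation}\label{eqmu}
d|\mu|\leq|N-\nu|\,d\sigma.
\end{equation}

\begin{lemma}\label{lemformula}
For all $x,y\in\Omega$,
\begin{equation}\label{eqformula}
F(x)-F(y)=\int\left(\frac1{w-x}-\frac1{w-y}\right)d\mu(w).
\end{equation}
In particular, $F$ is holomorphic in $\Omega$.
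\end{lemma}

\begin{proof}
Assume $x\neq y$, and call the integrand $K(w)$. Let $\Omega_\ve$ be $\Omega$ minus the closed
discs of radius $\ve$ centered at $x$ and $y$. By the definition of $F$,
$$F(x)-F(y)=\frac1\pi\,\lim_{\ve\to0}\int_{\Omega_\ve}\partial K\,dm,$$
while $\bar\partial K=0$ in $\Omega_\ve$. Apply the two identities \eqref{eqdiv} to $K$ in
$\Omega_\ve$. (If $\Omega$ is special, intersect it first with a large disc. The new arc
contributes nothing in the limit, because $K(w)=O(|w|^{-2})$.)

On the circle $w=x+\ve e^{i\tau}$ the outward normal of $\Omega_\ve$ is $-e^{i\tau}$, and
$K(w)\,|dw|=(e^{-i\tau}+O(\ve))\,d\tau$. So this circle contributes $O(\ve)$ to the first
boundary integral and $-2\pi+O(\ve)$ to the second. Likewise, the circle around $y$
contributes $O(\ve)$ and $2\pi+O(\ve)$. Letting $\ve\to0$, we get
$$F(x)-F(y)=\frac1{2\pi}\int K\,\overline N\,d\sigma,\qquad
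0=\frac1{2\pi}\int K\,N\,d\sigma.$$
Subtract $\bar\nu^2$ times the second identity from the first.
\end{proof}

If we let constants depend on $\sup_{z,t}\sigma(B(z,t))/t$, the next lemma would be just
H\"older's inequality. One more use of \eqref{eqdiv} removes that dependence.

\begin{lemma}\label{lembump}
If $\vphi:\C\to\C$ vanishes outside $B(z,t)$ and has Lipschitz constant at most $1/t$, then
$$\left|\int\vphi\,d\mu\right|\lesssim t\,b(z,t).$$
\end{lemma}

\begin{proof}
By \eqref{eqdiv}, the integrals of $\vphi N$, $\vphi\overline N$ and $|\vphi|N$ with respect
to $\sigma$ have modulus at most $2\pi t$. Hence $|\int\vphi\,d\mu|\leq2t$, which is enough
when $b(z,t)\geq1$.

Suppose that $b(z,t)<1$, and let $I=t^{-1}\int|\vphi|\,d\sigma<\infty$. As $|\vphi|\leq1$,
H\"older's inequality gives
\begin{equation}\label{eqholder}
\frac1t\int|\vphi|\,|N-\nu|\,d\sigma\leq I^{1/p'}\,b(z,t).
\end{equation}
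Writing $\nu=N-(N-\nu)$, we deduce that
$$I=\left|\frac1t\int|\vphi|\,\nu\,d\sigma\right|\leq2\pi+I^{1/p'}.$$
Thus $I\lesssim1$, and the lemma follows from \eqref{eqmu} and \eqref{eqholder}.
\end{proof}

\section{The pointwise estimate}\label{secpoint}

\begin{lemma}\label{lempoint}
For every $x\in\Omega$ and every $\nu$ with $|\nu|=1$,
$$DF(x)\lesssim\sum_t t^{-\alpha}\,b_\nu(x,t).$$
\end{lemma}

\begin{proof}
Fix a smooth function $\eta$ supported in $[1/4,1]$ with $\sum_t\eta(u/t)=1$ for all $u>0$.
For $z\in\C$ put
$$F_t(z)=\int k_t(w-z)\,d\mu(w),\qquad\text{where}\quad k_t(w)=\frac{\eta(|w|/t)}w.$$
The kernel $k_t$ vanishes outside $B(0,t)$, and $|\nabla^jk_t|\lesssim t^{-1-j}$ for
$j=0,1,2$. Lemma \ref{lembump}, applied to multiples of $k_t(\cdot-z)$ and of its first
derivatives, yields
\begin{equation}\label{eqFt}
|F_t(z)|+t\,|\nabla F_t(z)|\lesssim b(z,t).
\end{equation}
Since $B(z,t)\subset B(x,2t)$ when $|z-x|\leq t$, it follows that
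\begin{equation}\label{eqlip}
|F_t(x)-F_t(y)|\lesssim\frac{|x-y|}t\,b(x,2t)\qquad\text{if }|x-y|\leq t.
\end{equation}
Moreover, \eqref{eqformula} gives
\begin{equation}\label{eqsum}
F(x)-F(y)=\sum_t\bigl(F_t(x)-F_t(y)\bigr)\qquad\text{for }y\in\Omega.
\end{equation}
Indeed, for fixed $x$ and $y$, the function $k_t(\cdot-x)-k_t(\cdot-y)$ vanishes on $\Gamma$
when $t$ is small, and its $L^1(\sigma)$ norm is $O(1/t)$ as $t\to\infty$. So we may
integrate term by term.

\smallskip
\emph{The case $\alpha=1$.} If $|x-y|<\frac12\dist(x,\Gamma)$, the terms of \eqref{eqsum}
with $t<|x-y|$ vanish. Use \eqref{eqlip} for the others, divide by $|x-y|$, and let $y\to x$.

\smallskip
\emph{The case $\alpha<1$.} Let $q=\max(p,2)$, so that $\gamma=\frac2q-\frac1p>0$. Split the
integrals defining $D_2^\alpha F(x)$ and $D_p^\alpha F(x)$ into the annuli
$r/2\leq|y-x|<r$. By \eqref{eqsum} and the inequalities of Minkowski and H\"older,
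$$DF(x)\lesssim\sum_{r,t}r^{-\alpha}a(r,t),\qquad
a(r,t)=\left(\frac1{r^2}\int_{B(x,r)}|F_t(x)-F_t(y)|^q\,dm(y)\right)^{1/q}.$$
For $r\leq t$, \eqref{eqlip} gives $a(r,t)\lesssim(r/t)\,b(x,2t)$.

For $r>t$, set $M=t^{-1}\int_{B(x,2r)}|N-\nu|^p\,d\sigma=(2r/t)\,b(x,2r)^p$. On $B(x,r)$ the
function $b(\cdot,t)^p$ is at most $M$, and by Fubini's theorem its integral there is at most
$\pi t^2M$. Since $q\geq p$,
$$\int_{B(x,r)}b(y,t)^q\,dm(y)\leq\pi t^2M^{q/p}.$$
Together with \eqref{eqFt}, this gives $a(r,t)\lesssim b(x,t)+(t/r)^\gamma\,b(x,2r)$.
Altogether,
\begin{multline*}
DF(x)\lesssim\sum_t\frac{b(x,2t)}t\sum_{r\leq t}r^{1-\alpha}
+\sum_tb(x,t)\sum_{r>t}r^{-\alpha}\\
+\sum_r r^{-\alpha}\,b(x,2r)\sum_{t<r}\Bigl(\frac tr\Bigr)^\gamma.
\end{multline*}
Summing the three inner geometric series finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}\label{secproof}

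For $x\in\Omega$, let $\rho=\rho(x)$ be the least dyadic number such that
\begin{equation}\label{eqrho}
\sigma(B(x,2\rho))\geq\rho.
\end{equation}
To see that it exists, note first that \eqref{eqrho} fails at small scales. On the other
hand, it holds for the least dyadic number $t_0>\dist(x,\Gamma_0)$. Indeed, the curve
$\Gamma_0$ meets $B(x,t_0)$, and either it leaves $B(x,2t_0)$, or it stays in that disc and
encloses $B(x,t_0/2)$. Clearly $\rho$ is a Borel function.

Apply Lemma \ref{lempoint} with $\nu=N(\zeta)$, and take the $\sigma$-average over
$\zeta\in B(x,2\rho)$. For the scales $t<\rho$ we only use $|N-\nu|\leq2$. For the scales
$t=2^k\rho$ we use H\"older's inequality in $\zeta$ and \eqref{eqrho}. The result is
\begin{equation}\label{eqsplit}
DF(x)\lesssim H(x)+\sum_{k\geq0}G_k(x),
\end{equation}
where
$$H(x)=\sum_{t<\rho}t^{-\alpha}\left(\frac{\sigma(B(x,t))}t\right)^{1/p}$$
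and
$$G_k(x)^p=\frac{2^{-k(1+\alpha p)}}{\rho^{2+\alpha p}}
\int_{B(x,2\rho)}\int_{B(x,2^k\rho)}|N(w)-N(\zeta)|^p\,d\sigma(w)\,d\sigma(\zeta).$$

\subsection{Estimate of $G_k$}
In the last double integral we have
$$|x-\zeta|+2^{-k}|w-\zeta|\leq5\rho(x).$$
Also, by a change of scale,
\begin{equation}\label{eqscale}
\int_\C\frac{dm(x)}{(|x-\zeta|+h)^\beta}=c(\beta)\,h^{2-\beta}
\qquad\text{for }h>0,\ \beta>2.
\end{equation}
We integrate first in $x$, using \eqref{eqscale} with $h=2^{-k}|w-\zeta|$ and
$\beta=2+\alpha p$:
$$\int_\Omega G_k^p\,dm\lesssim2^{-k(1+\alpha p)}
\iint\frac{|N(w)-N(\zeta)|^p}{(2^{-k}|w-\zeta|)^{\alpha p}}\,d\sigma(w)\,d\sigma(\zeta)
=2^{-k}\,[N]^p.$$
Hence $\sum_{k\geq0}\|G_k\|_{L^p(\Omega)}\lesssim[N]$.

If $\Gamma$ is connected, that is, $\Gamma=\Gamma_0$, every dyadic $t<\rho(x)$ satisfies
$t\leq t_0/2\leq\dist(x,\Gamma)$. Then $H=0$, and \eqref{eqgoal} follows from
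\eqref{eqsplit}. \emph{This proves both theorems for special Lipschitz domains and for simply
connected Lipschitz domains.}

\subsection{Estimate of $H$ for domains with holes}\label{subsecH}
It remains to show that $\|H\|_{L^p(\Omega)}\lesssim[N]$ when $\Omega$ is bounded. Let
$\Gamma_0,\dots,\Gamma_n$ be the components of $\Gamma$, let $\ell_j=\sigma(\Gamma_j)$, and
pick $w_j\in\Gamma_j$. As $\Gamma_j$ is a closed curve, $\int_{\Gamma_j}N\,d\sigma=0$. So, by
Jensen's inequality, the mean of $|N-\nu|^p$ over $\Gamma_j$ is at least $1$ whenever
$|\nu|=1$. Since $\Gamma_j$ has diameter at most $\ell_j$, the part of $[N]^p$ coming from
$\Gamma_j\times\Gamma_j$ is at least $\ell_j^{2-\alpha p}$.

Because $\alpha p>1$, we can fix $\lambda\in(0,1)$ with $\lambda+\alpha p>2$. Define
$\Phi>0$ by
$$\Phi(x)^p=\sum_j\frac{\ell_j^\lambda}{(|x-w_j|+\ell_j)^{\lambda+\alpha p}}.$$
By \eqref{eqscale},
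$$\int_\C\Phi^p\,dm\lesssim\sum_j\ell_j^{2-\alpha p}\leq[N]^p,$$
so it suffices to prove that $H\lesssim\Phi$.

Let $t<\rho(x)$ be dyadic, so that $\sigma(B(x,2t))<t$. A curve $\Gamma_j$ which meets
$B(x,t)$ cannot leave $B(x,2t)$, and therefore $|x-w_j|+\ell_j<3t$. Since $\lambda<1$,
$$\left(\frac{\sigma(B(x,t))}t\right)^\lambda\leq
\sum_{j:\,\Gamma_j\cap B(x,t)\neq\varnothing}\left(\frac{\ell_j}t\right)^\lambda
\lesssim t^{\alpha p}\,\Phi(x)^p.$$
The left side is also less than $1$. Consequently,
$$H(x)\lesssim\sum_tt^{-\alpha}\min\bigl(1,\,t^\alpha\Phi(x)\bigr)^{1/\lambda}
\lesssim\Phi(x),$$
because the terms decay geometrically on both sides of the scale $t=\Phi(x)^{-1/\alpha}$. This
completes the proof of \eqref{eqgoal}, and of Theorems \ref{teo1} and \ref{teo2}.\qed

\section{A remark on the range $\alpha p\leq1$}\label{secfinal}

The assumption $\alpha p>1$ was needed only to choose $\lambda$. Thus, when $\Gamma$ is
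connected, \eqref{eqgoal} holds for all $1<p<\infty$ and $0<\alpha\leq1$, with $[N]$ defined
by the same double integral.

Suppose now that $\Omega$ is any bounded Lipschitz domain and that $\alpha p<1$. Then $[N]$ is
finite, since $|N|=1$ and $\sigma$ is a finite measure with linear growth. Further, $H$ is
bounded: each of its terms is at most $t^{-\alpha}$, and vanishes unless $t>\min_j\ell_j$. So
\eqref{eqsplit} shows that
$B\chi_\Omega\in\dot W^{\alpha,p}(\Omega)\cap\dot B^\alpha_{p,p}(\Omega)$, which recovers
\cite[Theorem 9.3]{CT} for bounded domains.

\end{document}
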